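\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,listings}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\join}{\textsc{Join}}
\newcommand{\splt}{\textsc{Split}}
\newcommand{\range}{\textsc{Range}}
\newcommand{\concat}{\textsc{Concat}}
\newcommand{\cells}{\textsc{Cells}}
\newcommand{\runs}{\textsc{Runs}}
\newcommand{\pieces}{\textsc{Pieces}}
\newcommand{\union}{\textsc{Union}}
\newcommand{\intersect}{\textsc{Intersect}}
\newcommand{\difference}{\textsc{Difference}}
\newcommand{\leaf}{\texttt{Leaf}}
\newcommand{\node}{\texttt{Node}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1} }

\title{Instance-Optimal Parallel Ordered Sets Using Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The union, intersection and difference of two ordered sets can be computed on balanced search trees with only one function, \join{}, that depends on the balancing scheme. Blelloch, Ferizovic and Sun showed that on AVL trees, red-black trees, weight-balanced trees and treaps this takes $O(m\log(\frac nm+1))$ work and $O(\log n\log m)$ span for sets of sizes $n\ge m$. Later algorithms either lower the span to $O(\log n)$ for one kind of tree, or adapt the work to the input using finger trees and a larger span.

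We obtain both improvements together, for all four schemes. Suppose the merged order of the inputs consists of runs of lengths $\ell_1,\ell_2,\dots$, alternately from the two sets, and let $G=\sum_i\log_2(\ell_i+1)$. This quantity is always $O(m\log(\frac nm+1))$ and can be as small as $\Theta(\log n)$. Our algorithms take $O(G)$ work and $O(\log n)$ span in the binary fork-join model, without pipelining or atomic instructions, and all rebalancing is done by \join{}. The bounds are worst-case, except on treaps, where the work is expected and the span holds with high probability.

For algorithms that enter the trees at their roots and compare keys, both bounds are optimal for every pair of sets. If the sets are disjoint, they are optimal for every pair of AVL, red-black or weight-balanced trees that store them.
\end{abstract}

\section{Introduction}

Ordered sets are usually stored in balanced search trees, and their bulk operations are union, intersection and difference. For inputs of sizes $n$ and $m\le n$, these operations need $\Theta(m\log(\frac nm+1))$ comparisons in the worst case. Brown and Tarjan~\cite{BT79} attained this bound sequentially.

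Adams~\cite{Adams} wrote the three operations in terms of $\join(T_L,k,T_R)$, which concatenates two balanced trees with a key between them. Blelloch, Ferizovic and Sun~\cite{BFS16,BFS22} proved that these algorithms take $O(m\log(\frac nm+1))$ work and $O(\log n\log m)$ span on AVL trees, red-black trees, weight-balanced trees and treaps.

Neither bound is the best one could ask for. The span exceeds the height of the trees by a logarithmic factor, and the work bound ignores how the sets interleave. Merge the two inputs, and call a maximal block of consecutive keys from the same input a \emph{run}. A value that occurs in both inputs is listed twice, first for $T_1$ and then for $T_2$. Define
\[
G=\sum_{\text{runs }R}\log_2(|R|+1).
\]
There are at most $2m+1\le 3m$ runs. Since $\log$ is concave and $x\log(1+(n+m)/x)$ increases with $x$,
\begin{equation}\label{eq:G}
\log_2(n+m+1)\;\le\;G\;\le\;3m\log_2\Big(\frac nm+1\Big).
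\end{equation}
Two sets of size $n$ that alternate only a few times have $G=O(\log n)$, whereas the worst-case bound is $\Theta(n)$.

A better analysis of Adams' algorithms cannot give $O(G)$ work or $O(\log n)$ span. If all of $T_1$ precedes all of $T_2$, they split $T_1$ once for each node on the left spine of $T_2$, one split after another. This costs $\Omega(\log n\log m)$ in both work and span.

In this paper we give algorithms with $O(G)$ work and $O(\log n)$ span for all four balancing schemes (Theorem~\ref{thm:main}). We also prove that both bounds are tight for every pair of sets (Theorem~\ref{thm:lower}). To our knowledge no earlier algorithm achieves both bounds on any kind of search tree. For AVL and red-black trees, $O(\log n)$ fork-join span appears to be new even with the worst-case optimal work bound.

The algorithms first cut the inputs into pieces that do not interleave, and then concatenate the pieces they need. The difficulty in cutting is that a full search at each level of the recursion makes the span too large, while forking without searching makes the work too large. We search only to the depth at which a third run becomes visible. The third run pays for forking, and the depth searched is subtracted from the height left for each subproblem. The difficulty in concatenating is that one \join{} can take logarithmic time. We take the pieces apart along their spines and reassemble them in an order in which every \join{} takes constant time.

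\begin{table}[t]
\centering\small
\begin{tabular}{l|l|c|c}
\hline
& \textbf{Trees} & \textbf{Work} & \textbf{Span}\\\hline
Blelloch, Ferizovic, Sun~\cite{BFS16} & AVL, RB, WB, treaps & $m\log(\frac nm+1)$ & $\log n\log m$\\
Blelloch, Fineman, Gu, Sun~\cite{BFGS20} & WB & $m\log(\frac nm+1)$ & $\log n$\\
Lim~\cite{Lim19} (pipelining) & 2-3 trees & $m\log(\frac nm+1)$ & $\log n$\\
De Man, Dhulipala~\cite{DD26} (atomics) & treaps & $m\log(\frac nm+1)$ & $\log n$\\
Blelloch, Dobson~\cite{BD23} (merging) & finger trees & $G$ & $\log^2 n$\\
This paper & AVL, RB, WB, treaps & $G$ & $\log n$\\\hline
\end{tabular}
\caption{Asymptotic costs with binary forking. Bounds for treaps are probabilistic.}\label{tab:compare}
\end{table}

\paragraph{Related Work}
Table~\ref{tab:compare} lists the closest results. Blelloch, Fineman, Gu and Sun~\cite{BFGS20} reach $O(\log n)$ fork-join span on weight-balanced trees by $\sqrt n$-way divide-and-conquer. Lim~\cite{Lim19} reaches it on 2-3 trees by pipelining, and also bounds memory contention, which we do not. De Man and Dhulipala~\cite{DD26} reach it on treaps using compare-and-swap. There are PRAM algorithms for treaps~\cite{BR98} and $(a,b)$-trees~\cite{AS16}, and an I/O-efficient fork-join algorithm for B-trees~\cite{GGKS25}. All of these bound the work in terms of $n$ and $m$.

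Sequential algorithms that adapt to the runs are due to Carlsson, Levcopoulos and Petersson~\cite{CLP93} and to Demaine, L\'opez-Ortiz and Munro~\cite{DLM00}. Blelloch and Dobson~\cite{BD23} merge heterogeneous finger search trees in parallel with $O(G)$ work. The mergesort they obtain has $O(\log^3 n)$ span, and Corollary~\ref{cor:sort} lowers this to $O(\log^2 n)$.

We borrow several ideas. Passing an interval down the recursion in place of splitting comes from Adams' hedge union~\cite{Adams}. Doubling a search parameter goes back to Bentley and Yao~\cite{BY76}. Our halving of ranks is a form of the square-root sampling in~\cite{Val75,BFGS20}. Choosing a tree by bisecting prefix sums is due to Mehlhorn~\cite{Meh77}, and Munro and Wild~\cite{MW18} use it to order merges. Lemma~\ref{lem:cart} is the method of Berkman, Schieber and Vishkin~\cite{BSV93}. That the ends of runs must be inspected is also the starting point of~\cite{DLM00,BD23}.

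\section{Preliminaries}\label{sec:prelim}

A tree is a \leaf{} or a $\node(T_L,k,T_R)$, with keys sorted in symmetric order. We write $|T|$ for its number of keys, $w(T)=|T|+1$ for its \emph{weight}, and $h(T)$ for its height, with $h(\leaf)=0$. We identify a node with its key and with the subtree rooted at it. A node counts as its own ancestor. The left (right) \emph{spine} consists of the nodes reached from the root by left (right) steps only. Each scheme has an integer \emph{rank} $r(T)$ that can be read at the root in constant time.

\textbf{AVL trees} keep the heights of siblings within one of each other. We set $r(T)=h(T)$.

\textbf{Red-black (RB) trees} have no red node with a red child, and all paths from a node $T$ down to a \leaf{} contain the same number $\hat h(T)$ of black nodes. The root may be red. A \leaf{} is treated as black with $\hat h=0$. We set $r(T)=2\hat h(T)$ if $T$ is black and $r(T)=2\hat h(T)+1$ if $T$ is red.

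\textbf{Weight-balanced (WB) trees} give each child at least an $\alpha$ fraction of its parent's weight, for a fixed $\frac2{11}<\alpha\le1-\frac1{\sqrt2}$. We set $r(T)=\lceil\log_2w(T)\rceil$.

\textbf{Treaps} give the keys independent random priorities, and each node has a higher priority than its children. Keys keep their priorities when they are copied to an output. A treap with at most $s$ keys has expected height $O(\log(s+1))$, and for any $a\ge1$ it has height $O(a\log s)$ with probability at least $1-s^{-a}$ (w.h.p.)~\cite{SA96}. We set $r(T)=h(T)$, so a treap node stores its height as an AVL node does. This is our only change to the usual representations.

We call the first three schemes \emph{deterministic}. Their ranks are those of~\cite{BFS16}, shifted so that $r(\leaf)=0$. The definitions give an integer constant $c\ge1$ such that, for every tree $T$ and child $C$ of $T$,
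\begin{align}
r(C)&\le r(T)\quad\text{and}\quad h(T)\le c\,r(T)&&\text{in all four schemes,}\label{eq:mono}\\
r(C)&\ge r(T)-c&&\text{in the deterministic schemes.}\label{eq:drop}
\end{align}
In a deterministic scheme, every path from $T$ down to a \leaf{} therefore has at least $r(T)/c$ nodes, and
\begin{equation}\label{eq:size}
2^{r(T)/c}\le w(T)\le 2^{c\,r(T)}.
\end{equation}

The inputs $T_1,T_2$ are nonempty, and we assume $n\ge2$. We compare their keys in the \emph{merged order}, which breaks ties by putting the key of $T_1$ first. All keys are then distinct. An \emph{interval} has the form $[x,y)$, where $x$ and $y$ are keys or $\pm\infty$. Cutting it \emph{before} a key $z$ gives $[x,z)$ and $[z,y)$.

We use the binary fork-join model. A task can fork two subtasks and wait for both. \emph{Work} counts all instructions, and \emph{span} counts the longest chain of dependent instructions. Comparisons, and addition, shifts and exclusive-or on $O(\log n)$-bit words, take constant time. Our algorithms have no races and do not modify their inputs. Prefix sums and filtering on an array of length $q$ take $O(q)$ work and $O(\log q)$ span.

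A recursive function returns a sequence as a binary tree with the items at its leaves, so that sequences are concatenated in constant time. The size of this tree is at most the work of the function, and its height is at most the span. We can thus loop over the sequence in parallel, or write it to an array, within the same bounds.

\section{Joining Many Trees}\label{sec:concat}

We use the \join{} algorithms of~\cite{BFS16} through the following properties only.

\begin{lemma}\label{lem:join}
In the deterministic schemes, $T=\join(T_L,k,T_R)$ takes $O(1+|r(T_L)-r(T_R)|)$ work, and
\begin{align}
\max(r(T_L),r(T_R))&\le r(T)\le\max(r(T_L),r(T_R))+1,\label{eq:max}\\
r(T)&\ge\min(r(T_L),r(T_R))+1.\label{eq:min}
\end{align}
On treaps, \join{} takes constant time if $k$ has a higher priority than all keys of $T_L$ and $T_R$.
\end{lemma}
\begin{proof}
Everything except~\eqref{eq:min} is in~\cite{BFS16}. If the ranks differ, \eqref{eq:min} follows from~\eqref{eq:max}. Suppose both equal $r$. For AVL trees, \join{} returns $\node(T_L,k,T_R)$, of height $r+1$. For RB trees the roots have the same color and black height, and \join{} places $k$ above them with the opposite color, giving rank $r+1$. For WB trees both weights exceed $2^{r-1}$, so their sum exceeds $2^r$.
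\end{proof}

\para{Range.}
$\range(T,J)$ returns a tree on the keys of $T$ in the interval $J$. It calls the \join{}-based \splt{} of~\cite{BFS16} just before each endpoint of $J$. In the deterministic schemes \splt{} takes $O(\log w(T))$ work~\cite{BFS16}. On treaps it does one constant-time \join{} per node of a search path, and gives no key a new ancestor. Thus in all four schemes \range{} takes $O(1+h(T))$ work and returns a tree of height $O(h(T))$.

\para{Concat.}
\concat{} takes an array of nonempty trees $P_1,\dots,P_p$, each preceding the next, and returns one tree on all their keys. It has three steps.

\emph{Step 1.} Remove the nodes on both spines of each $P_j$. In symmetric order, these nodes alternate with the remaining subtrees, beginning and ending with a \leaf{}. Identify the last \leaf{} of each $P_j$ with the first \leaf{} of $P_{j+1}$. Using prefix sums, write the result to an array
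\[
Q_0,\;k_1,\;Q_1,\;\dots,\;k_q,\;Q_q
\]
of trees and keys. Each of $Q_{i-1}$ and $Q_i$ was a child or grandchild of $k_i$. In the deterministic schemes, \eqref{eq:mono} and~\eqref{eq:drop} therefore give
\begin{equation}\label{eq:smooth}
|r(Q_{i-1})-r(Q_i)|\le\Delta,\qquad\text{where }\Delta=2c.
\end{equation}

\emph{Step 2.} Assign a priority to each $k_i$. On treaps, use the priority it already has. Otherwise let $\sigma_i=\sum_{j<i}2^{r(Q_j)}$, let $2^K$ be the least power of two that is at least $\sigma_{q+1}$, and set
\[
x_i=\sigma_i+\min(\sigma_i,\,2^K-\sigma_{q+1})\qquad(0\le i\le q+1).
\]
Then $x_0=0$, $x_{q+1}=2^K$, and
\begin{equation}\label{eq:gaps}
2^{r(Q_i)}\le x_{i+1}-x_i\le2^{r(Q_i)+1}.
\end{equation}
The priority of $k_i$ is the exclusive-or of $x_{i-1}$ and $x_i$, with ties broken by index.

\emph{Step 3.} Build the \emph{Cartesian tree} of $k_1,\dots,k_q$: its root is the key of highest priority, and the two sides are defined recursively. Put $Q_0,\dots,Q_q$ at its leaves. Evaluate it by evaluating the two children of each node in parallel and then calling \join{}.

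\begin{lemma}\label{lem:cart}
The Cartesian tree of an array of $q$ distinct priorities can be built in $O(q)$ work and $O(\log(q+1))$ span.
\end{lemma}
The proof is in the Appendix. The next lemma shows that ranks cannot drift apart during Step~3.

\begin{lemma}\label{lem:constant}
Every \join{} in Step 3 takes constant time. In the deterministic schemes the Cartesian tree has height at most $K$.
\end{lemma}
\begin{proof}
On treaps, each $Q_i$ is attached below $k_i$ or $k_{i+1}$, and both of these have higher priority than every key of $Q_i$. So the middle key of each \join{} has the highest priority.

Now consider a deterministic scheme, and call $x_0,\dots,x_q$ the \emph{points}. Let $D=[j2^t,(j+1)2^t)\subseteq[0,2^K)$ be a dyadic interval that contains a point. If both halves of $D$ contain points, exactly one pair of consecutive points in $D$ straddles its middle. The key between that pair has priority at least $2^{t-1}$, and every other key between points of $D$ has a smaller priority. Hence the Cartesian tree is the binary trie of the points with its unary nodes removed, and its height is at most $K$.

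Let $F(D)$ be the tree computed from the $Q_i$ with $x_i\in D$ and the keys between them. If $D$ has one point $x_i$, this is $Q_i$. If both halves have points, it is the \join{} of the trees of the halves. Otherwise it is the tree of the nonempty half. We prove two claims by induction on $t$.

\emph{(i) $r(F(D))\ge t-2-\Delta$.} This is trivial for $t=0$. If both halves have points, it follows from~\eqref{eq:min}. Otherwise one half lies strictly between some $x_i$ and $x_{i+1}$, and~\eqref{eq:gaps} gives $r(Q_i)\ge t-2$. The point of $D$ nearest that half is $x_i$ or $x_{i+1}$, so by~\eqref{eq:smooth} its tree has rank at least $t-2-\Delta$. By~\eqref{eq:max}, the rank of $F(D)$ is at least as large.

\emph{(ii) If $D$ has at least two points, then each nonempty half $E$ has $r(F(E))\le t-1+\Delta$, and hence $r(F(D))\le t+\Delta$ by~\eqref{eq:max}.} If $E$ has at least two points, apply the induction hypothesis. Otherwise $F(E)=Q_i$ for some $i$, and $D$ also contains $x_{i+1}$ or $x_{i-1}$. By~\eqref{eq:gaps}, $Q_i$ or $Q_{i-1}$ has rank at most $t-1$. Then $r(Q_i)\le t-1+\Delta$ by~\eqref{eq:smooth}.

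Both arguments of a \join{} at $D$ thus have ranks in $[t-3-\Delta,\;t-1+\Delta]$, and Lemma~\ref{lem:join} applies.
\end{proof}

\begin{theorem}\label{thm:concat}
Let $P_1,\dots,P_p$ have $s$ keys in total. \concat{} takes $O(\sum_jh(P_j))$ work. Its span is $O(\log(s+1))$ in the deterministic schemes. On treaps its span is $O(\log(s+1)+\max_jh(P_j)+h(T))$, where $T$ is the output.
\end{theorem}
\begin{proof}
We have $p\le q\le\min(s,\,2\sum_jh(P_j))$. Step~1 walks two spines per tree and computes a prefix sum. In the deterministic schemes $K\le\lceil\log_2(q+1)\rceil+\max_ir(Q_i)$, which is both $O(\log(s+1))$ and $O(\sum_jh(P_j))$. So the numbers in Step~2 fit in a constant number of words, and $K$ can be found by repeated doubling. By Lemmas~\ref{lem:cart} and~\ref{lem:constant}, Step~3 takes $O(q)$ work, and its span is $O(\log(q+1))$ plus a constant times the height of the Cartesian tree. That height is at most $K$ in the deterministic schemes and at most $h(T)$ on treaps.
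\end{proof}

\section{Set Functions Using JOIN}\label{sec:sets}

The functions of this section are the same for all four schemes. Figure~\ref{fig:code} gives pseudocode.

Let $U$ and $V$ be search trees with keys from different inputs. Their keys in an interval $J$ fall into maximal blocks from the same tree, which we call the \emph{runs of $(U,V)$ in $J$}. The first key of a run is its \emph{head}. The first head is found by one search in each tree. The head after a head $y$ is the successor of $y$ in the other tree, provided it lies in $J$. A constant number of searches therefore finds the first three heads, or shows that there are fewer.

A \emph{crown} of a tree $T$ is a set of nodes closed under taking ancestors. We search a crown by treating every node outside it as a \leaf{}. We write $T|_t$ for the crown formed by the first $t$ levels of $T$. If a crown $S$ has no key in $J$, all keys of $T$ in $J$ lie in one subtree hanging from $S$. One search in $S$ finds this subtree, which we denote by $\mathrm{down}(S,J)$.

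\begin{figure}[t]
\begin{lstlisting}
cells$(U,a,V,b,J)$ =
  if $a\le0$ or $b\le0$ then return $\langle J\rangle$;
  $t=1$;
  while $t<\max(a,b)$ and $(U|_{2t},V|_{2t})$ has at most two runs in $J$ do $t=2t$;
  cut $J$ before the second head of $(U|_t,V|_t)$ in $J$, if there is one;
  if $t\ge\max(a,b)$ then return the parts of $J$;
  cut $J$ also before the second head of $(U|_{2t},V|_{2t})$ in $J$;
  for each part $J'$ of $J$, in parallel:
    if $U|_t$ has no key in $J'$ then cells$(\mathrm{down}(U|_t,J'),\,a-t,\,V,\,b,\,J')$
    else cells$(U,\,a,\,\mathrm{down}(V|_t,J'),\,b-t,\,J')$

pieces$(U,V,J)$ =
  if $V$ has no key in $J$ then return $\langle$range$(U,J)\rangle$;
  if $U$ has no key in $J$ then return $\langle$range$(V,J)\rangle$;
  if $r(U)<r(V)$ then swap $U$ and $V$;
  $S$ = the crown of nodes of $U$ with rank greater than $r(U)/2$;
  for each interval $J'$ in runs$(S,V,J)$, in parallel:
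    if its run belongs to $S$ then $\langle$range$(U,J')\rangle$
    else pieces$(\mathrm{down}(S,J'),\,V,\,J')$
\end{lstlisting}
\caption{Cutting two trees into pieces. A parallel loop returns the concatenation of the sequences produced by its iterations. Crowns are never built explicitly.}\label{fig:code}
\end{figure}

\para{Cells.}
$\cells(U,a,V,b,J)$ requires $h(U)\le\max(a,0)$ and $h(V)\le\max(b,0)$. It partitions $J$ into intervals, called \emph{cells}, each of which has keys from at most one tree. It doubles $t$ until the first $2t$ levels show three runs, and then makes at most two cuts. The first cut lets each part descend $t$ levels in one of the trees. The second ensures that each part has fewer runs than $J$.

\para{Runs.}
Suppose $(U,V)$ has $\rho\ge1$ runs in $J$, and we know a bound $H\ge1$ on both heights. $\runs(U,V,J)$ returns the $\rho$ intervals obtained by cutting $J$ before every head except the first. Each is labeled with the tree its run belongs to. The function first calls $\cells(U,H,V,H,J)$. A head must be the first key of its cell. So, in parallel over the cells, we find the first key if there is one, and test whether it is a head by finding its predecessors in both trees. If it is, we find the next head and output the corresponding interval.

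\para{Pieces.}
$\pieces(T_1,T_2,[-\infty,\infty))$ returns a sequence of nonempty trees, called \emph{pieces}. Each piece has keys from only one input, and together they list all keys in merged order. The function applies \runs{} to one tree and the upper half, by rank, of the other. It then recurses below that half. By~\eqref{eq:mono}, $S$ is a crown and we can use $H=c\,r(U)$.

\para{Union, Intersect and Difference.}
Call \pieces{} and write its result to an array. The two copies of a common value are adjacent in the merged order. They are therefore the last key of a piece of $T_1$ and the first key of the next piece. For each piece of $T_1$, test whether its last key is common. Using \range{}, separate the piece into that common key, if any, and a \emph{remainder}. \intersect{} keeps the common keys. \difference{} keeps the remainders. \union{} keeps the remainders and the pieces of $T_2$. Finally, discard empty trees and call \concat{}, or return a \leaf{} if nothing is left.

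\begin{theorem}[Main Theorem]\label{thm:main}
On AVL, RB and WB trees, \union{}, \intersect{} and \difference{} take $O(G)$ work and $O(\log n)$ span in the worst case. On treaps they take $O(G)$ work in expectation and $O(\log n)$ span w.h.p.
\end{theorem}

By~\eqref{eq:G}, the work is always $O(m\log(\frac nm+1))$. The theorem also applies to sorting. The sum of $G$ over the merges of a balanced mergesort is the log-interleave bound of Blelloch and Dobson~\cite{BD23}. Using \union{} on AVL trees at each of the $O(\log n)$ levels gives the following.

\begin{corollary}\label{cor:sort}
A sequence of $n$ distinct keys can be sorted deterministically in $O(\log^2n)$ span, with work proportional to its log-interleave bound.
\end{corollary}

\section{The Proof of the Main Theorem}\label{sec:proof}

The keys of a run $R$ of the inputs are consecutive in their tree, so one of them is an ancestor of all the others. We call this key the \emph{top} of $R$ and write $r(R)$ for its rank. Let
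\[
\Lambda=\sum_{\text{runs }R}r(R).
\]
We first analyze \runs{}. We then show that \pieces{} takes $O(\Lambda)$ work, and finally that $\Lambda=O(G)$. Only the last step involves the randomness of treaps.

\begin{lemma}\label{lem:runs}
\runs{} is correct and takes $O(\rho H)$ work and $O(H)$ span.
\end{lemma}
\begin{proof}
Each cell costs $O(H)$ after \cells{} returns. It therefore suffices to show that \cells{} is correct, makes $O(\rho)$ calls of cost $O(H)$ each, and has $O(H)$ span.

\emph{Correctness.} If $a\le0$ or $b\le0$, one tree is empty and $J$ is a cell. Otherwise the loop maintains that $(U|_t,V|_t)$ has at most two runs in $J$. This holds for $t=1$ because those crowns have at most two keys in total. After the first cut, each part thus has no key of $U|_t$ or no key of $V|_t$. If $t\ge\max(a,b)$, the crowns are the whole trees and the parts are cells. Otherwise $\mathrm{down}$ returns a \leaf{} or a subtree $t$ levels below the root, and that subtree holds all keys of its tree in $J'$. So the recursive calls satisfy the height requirement and lose no keys.

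\emph{Span.} Call an invocation \emph{active} if $a,b\ge1$. The other invocations take constant time. An active one ends its loop with $t\le2\max(a,b)\le2H$. It spends $O(1+2+\dots+2t)=O(t)$ time outside its recursive calls, and in these calls $a+b$ is smaller by $t$. Along a chain of active invocations, $a+b$ starts at $2H$ and stays positive. The values of $t$ on the chain therefore sum to at most $4H$.

\emph{Number of calls.} List the keys of $U$ and $V$ in $J$ in order, and let $\alt(J)$ count the adjacent pairs from different trees. Initially $\alt(J)=\rho-1$. In an invocation that recurses, $(U|_{2t},V|_{2t})$ has heads $y_1<y_2<y_3$, alternately from the two trees. So one pair counted by $\alt(J)$ lies between $y_1$ and $y_2$, inclusive, and another lies between $y_2$ and $y_3$, inclusive. We cut before $y_2$. Parts to the right of this cut miss the first pair, and parts to the left miss the second. Hence
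\[
\alt(J')<\alt(J)\ \text{ for each part }J',\qquad\text{and}\qquad\sum_{J'}\alt(J')\le\alt(J).
\]
We claim that an invocation with $\alt(J)=s$ leads to at most $\max(0,2s-1)$ recursing invocations, counting itself. It does not recurse if $s\le1$. Suppose it recurses, and use induction on $s$. If at most one part has positive $\alt$, the count is at most $1+(2(s-1)-1)$. If two or more parts do, it is at most $1+(2s-2)$. This proves the claim. Each invocation has at most three children, so there are $O(\rho)$ invocations and $O(\rho)$ cells.
\end{proof}

\begin{theorem}\label{thm:pieces}
In all four schemes, \pieces{} is correct and takes $O(\Lambda)$ work and $O(r(T_1)+r(T_2))$ span. The heights of the pieces sum to $O(\Lambda)$, and each is $O(r(T_1)+r(T_2))$.
\end{theorem}
\begin{proof}
In every call, $U$ and $V$ are subtrees of different inputs, they contain all input keys in $J$, and there is at least one such key. Indeed, the interval of a run of $V$ contains a key of $V$ and no key of $S$, so the recursive call preserves these properties. The interval of a run of $S$ contains a key of $U$ and no key of $V$, so it yields a valid piece. The intervals partition $J$, and correctness follows.

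For each call let $\phi=r(U)+r(V)\ge1$, and let $\phi_0=r(T_1)+r(T_2)$. After the swap, $r(U)\ge\phi/2$. Since $\mathrm{down}(S,J')$ has rank at most $r(U)/2$, each recursive call has
\begin{equation}\label{eq:shrink}
\phi'\le\tfrac34\phi.
\end{equation}
If a call gets past its first two lines, let $\beta+1\ge1$ be the number of runs of $(S,V)$ in $J$ that belong to $V$. Otherwise let $\beta=0$. A call handles at most $2\beta+3$ intervals and makes at most $\beta+1$ recursive calls. Apart from those calls, it takes $O((\beta+1)\phi)$ work and $O(\phi)$ span, by Lemma~\ref{lem:runs} and the cost of \range{}. It outputs $O(\beta+1)$ pieces of its own, each of height $O(\phi)$. The span bound now follows from~\eqref{eq:shrink}. It remains to prove that $\sum(\beta+1)\phi=O(\Lambda)$, where the sum is over all calls.

Consider two consecutive runs of $V$ in a call. The input keys between them all belong to $U$, and they are bordered by keys of $V$ on both sides. They therefore form a whole run $R$ of the inputs. This run includes a key of $S$, so its top is in $S$ and
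\[
r(R)>r(U)/2\ge\phi/4.
\]
Charge $\phi$ to each of these $\beta$ runs. The top of such a run lies in an interval on which the call does not recurse. So no descendant call charges that run. Two calls that are not related by ancestry have disjoint intervals, so they do not charge the same run either. Each run is thus charged at most once, and
\[
\sum\beta\phi\le4\Lambda.
\]
Let $\Phi=\sum\phi$. Applying~\eqref{eq:shrink} to every call except the first gives
\[
\Phi\le\phi_0+\tfrac34\sum(\beta+1)\phi\le\phi_0+\tfrac34\Phi+3\Lambda.
\]
The roots of $T_1$ and $T_2$ are the tops of two different runs, so $\phi_0\le\Lambda$. Hence $\Phi\le16\Lambda$ and $\sum(\beta+1)\phi\le20\Lambda$.
\end{proof}

A single short run can have a top of high rank, but this does not happen on average. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:lambda}
$\Lambda=O(G)$ in the deterministic schemes, and $\mathbb E[\Lambda]=O(G)$ on treaps.
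\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Testing and separating the pieces takes work proportional to the sum of their heights, and increases heights by at most a constant factor. By Theorems~\ref{thm:concat} and~\ref{thm:pieces}, the total work is $O(\Lambda)$. Lemma~\ref{lem:lambda} gives the work bound.

In the deterministic schemes the same two theorems and~\eqref{eq:size} give $O(\log n)$ span. On treaps they give $O(\log n+h(T_1)+h(T_2)+h(T))$ span, where $T$ is the output. Which keys are copied to $T$ depends only on the two sets. So $T$ is a random treap with at most $2n$ keys, and all three heights are $O(\log n)$ w.h.p.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We consider deterministic, race-free fork-join algorithms that receive pointers to the two roots. Any other input node can be reached only after reading its parent. Keys come from a dense order, and the algorithm learns about them only by comparing them with each other. It may read ranks, sizes and priorities, and its output may share subtrees with the inputs. The constants below do not depend on the algorithm.

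\begin{theorem}\label{thm:lower}
Fix a correct algorithm for \union{}, \intersect{} or \difference{}, and two nonempty sets.
\begin{enumerate}
\item[(a)] If the sets are disjoint, the algorithm takes $\Omega(G)$ work and $\Omega(\log n)$ span on every pair of AVL, RB or WB trees that store them.
\item[(b)] Whether or not they are disjoint, it takes $\Omega(G)$ expected work and $\Omega(\log n)$ expected span when the sets are stored in treaps. The same holds for AVL, RB and WB trees, with shapes drawn from a distribution that depends only on the sizes.
\end{enumerate}
\end{theorem}

Part (b) cannot hold for every pair of shapes. If $T_2$ holds just the root key of $T_1$, one comparison determines the intersection.

We call a \leaf{} of an input tree a \emph{gap}. It is \emph{bordered} by the one or two keys of that tree next to it. A gap is \emph{marked} if keys of the other input fall into it in the merged order.

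\begin{lemma}\label{lem:anchor}
Every marked gap has a bordering key, determined by the two sets alone, that the algorithm reads. We call this key its \emph{anchor}. If the sets are disjoint, the algorithm reads every key that borders a marked gap.
\end{lemma}
\begin{proof}
Call a key of $T_1$ and a key of $T_2$ a \emph{critical pair} if they have equal values, or if they are adjacent in the merged order and neither value is common to the two sets. The algorithm must compare every critical pair. If it did not, we could change one value slightly to separate an equal pair, or change one value to make an adjacent pair equal. No other comparison would be affected, so the execution would be the same. But the size of the correct output would change by one.

Let $x$ border a marked gap, and let $y$ be the key of the other input that is next to $x$ in this gap. If $x$ is common, it is in a critical pair. If neither $x$ nor $y$ is common, they form a critical pair. If only $y$ is common, the other copy of $y$ borders the same gap and is in a critical pair. For disjoint sets only the second case occurs.
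\end{proof}

\begin{lemma}\label{lem:shapes}
For each deterministic scheme and each size, there are two trees of that size such that every position in symmetric order holds a node of height $O(1)$ in at least one of them.
\end{lemma}
The construction is in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N$ be the number of input nodes read. The work is at least $N$. To read a node, the algorithm must read its ancestors one after another, so the span is at least the number of ancestors.

For a run $R$, let $g(R)$ be the gap of its tree directly after $R$. If $R$ is the last run of the merged order, take the gap directly before it instead. In both cases $g(R)$ is marked. Let $\pi(R)$ be the path of nodes from the top of $R$ down to $g(R)$. In a deterministic scheme, \eqref{eq:drop} and~\eqref{eq:size} give
\[
|\pi(R)|\ge r(R)/c\ge c^{-2}\log_2(|R|+1).
\]
Each node lies on at most three of these paths. It is the top of at most one run, and it may lie on the path of the last run. If it lies on any other path $\pi(R)$, it is in the right subtree of the top of $R$. Then $g(R)$ is the leftmost marked gap below the node, and this determines $R$.

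\emph{Part (a).} The parent of a gap borders it, so by Lemma~\ref{lem:anchor} all ancestors of every marked gap are read. Hence $3N\ge\sum_R|\pi(R)|\ge G/c^2$. The larger tree has a marked gap, and that gap has $\Omega(\log n)$ ancestors. This gives the span bound.

\emph{Part (b), deterministic schemes.} For each input, choose one of the two shapes of Lemma~\ref{lem:shapes} uniformly at random. A key borders two gaps, and a gap equals $g(R)$ for at most two runs. So there are at most $4N$ runs. Call $R$ \emph{good} if the anchor of $g(R)$ has height at most the constant of Lemma~\ref{lem:shapes}. Each run is good with probability at least $1/2$. The anchor is an ancestor of its gap, so for a good run all but $O(1)$ ancestors of $g(R)$ are read. Therefore
\[
c^{-2}\sum_{R\text{ good}}\log_2(|R|+1)\le\sum_{R\text{ good}}|\pi(R)|\le3N+O(1)\cdot4N.
\]
Taking expectations gives $\mathbb E[N]=\Omega(G)$. Any one run of the larger tree is good with probability at least $1/2$, which gives the span bound.

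\emph{Part (b), treaps.} One key is an ancestor of another exactly when it has the highest priority in the range between them, inclusive. So the $j$-th key of $R$, counted from the end at $g(R)$, is an ancestor of the anchor of $g(R)$ with probability at least $1/(j+1)$. The expected number of nodes of $R$ that are read is thus $\Omega(\log(|R|+1))$. Summing over the runs gives $\mathbb E[N]=\Omega(G)$. By the same characterization, any fixed key of the larger treap has $\Omega(\log n)$ ancestors in expectation. Applying this to an anchor gives the span bound.
\end{proof}

\section{Conclusions}

Set functions built on \join{} can have $O(G)$ work and $O(\log n)$ span at the same time, on AVL trees, red-black trees, weight-balanced trees and treaps. For algorithms that start from the roots and compare keys, neither bound can be improved for any pair of sets. For the deterministic schemes, the only property of \join{} we need beyond those proved in~\cite{BFS16} is that joining two trees of equal rank increases the rank.

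Some questions remain. Our \concat{} uses temporary arrays, and our treaps store their heights; we have not shown that either is necessary. When common keys happen to lie near the roots, particular pairs of trees can be processed in less than $G$ work, and our algorithms do not exploit this. Finally, we have not implemented the algorithms and make no claim about their practical speed.

\begin{thebibliography}{99}
\bibitem{Adams} S.~Adams. Implementing sets efficiently in a functional language. Technical Report CSTR 92-10, University of Southampton, 1992.
\bibitem{AS16} Y.~Akhremtsev and P.~Sanders. Fast parallel operations on search trees. In \emph{HiPC}, 2016. arXiv:1510.05433.
\bibitem{BY76} J.~L. Bentley and A.~C. Yao. An almost optimal algorithm for unbounded searching. \emph{Information Processing Letters}, 5(3), 1976.
\bibitem{BSV93} O.~Berkman, B.~Schieber, and U.~Vishkin. Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values. \emph{Journal of Algorithms}, 14(3), 1993.
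\bibitem{BD23} G.~E. Blelloch and M.~Dobson. The geometry of tree-based sorting. In \emph{ICALP}, 2023. arXiv:2110.11836.
\bibitem{BFS16} G.~E. Blelloch, D.~Ferizovic, and Y.~Sun. Parallel ordered sets using join. arXiv:1602.02120, 2016. Conference version: Just join for parallel ordered sets, \emph{SPAA}, 2016.
\bibitem{BFS22} G.~E. Blelloch, D.~Ferizovic, and Y.~Sun. Joinable parallel balanced binary trees. \emph{ACM Transactions on Parallel Computing}, 9(2), 2022.
\bibitem{BFGS20} G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun. Optimal parallel algorithms in the binary-forking model. In \emph{SPAA}, 2020. arXiv:1903.04650.
\bibitem{BR98} G.~E. Blelloch and M.~Reid-Miller. Fast set operations using treaps. In \emph{SPAA}, 1998.
\bibitem{BT79} M.~R. Brown and R.~E. Tarjan. A fast merging algorithm. \emph{Journal of the ACM}, 26(2), 1979.
\bibitem{CLP93} S.~Carlsson, C.~Levcopoulos, and O.~Petersson. Sublinear merging and natural mergesort. \emph{Algorithmica}, 9(6), 1993.
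\bibitem{DD26} Q.~De~Man and L.~Dhulipala. Fast and theoretically-efficient batch-parallel link-cut trees, Euler tour trees, and treaps. In \emph{SPAA}, 2026. arXiv:2609.14746.
\bibitem{DLM00} E.~D. Demaine, A.~L\'opez-Ortiz, and J.~I. Munro. Adaptive set intersections, unions, and differences. In \emph{SODA}, 2000.
\bibitem{GGKS25} M.~T. Goodrich, Y.~Gu, R.~Kitagawa, and Y.~Sun. Parallel joinable B-trees in the fork-join I/O model. In \emph{ISAAC}, 2025. arXiv:2510.20053.
\bibitem{Lim19} W.~Q. Lim. Optimal multithreaded batch-parallel 2-3 trees. arXiv:1905.05254, 2019.
\bibitem{Meh77} K.~Mehlhorn. A best possible bound for the weighted path length of binary search trees. \emph{SIAM Journal on Computing}, 6(2), 1977.
\bibitem{MW18} J.~I. Munro and S.~Wild. Nearly-optimal mergesorts: Fast, practical sorting methods that optimally adapt to existing runs. In \emph{ESA}, 2018.
\bibitem{SA96} R.~Seidel and C.~R. Aragon. Randomized search trees. \emph{Algorithmica}, 16, 1996.
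\bibitem{Val75} L.~G. Valiant. Parallelism in comparison problems. \emph{SIAM Journal on Computing}, 4(3), 1975.
\end{thebibliography}

\appendix
\section{Proofs for Some Lemmas}

\subsection{Proof for Lemma~\ref{lem:cart}}
\begin{proof}
We follow~\cite{BSV93}, and include the argument to check that it needs only binary forking. The parent of an entry is the smaller of its nearest larger entries on the left and on the right, ignoring any that does not exist. Once these are known, each entry writes itself into a distinct child field of its parent. By symmetry it suffices to find the nearest larger entries on the left.

Divide the array into blocks of $\lceil\log_2(q+1)\rceil$ entries. Each block uses a stack to answer the queries whose answers lie inside it, and lists its prefix maxima and suffix maxima. The unanswered entries are the prefix maxima. Build a balanced binary tree over the block maxima, storing at each node the maximum below it.

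For a block $B$ to the left of a block $B'$, let $\theta(B,B')$ be the largest entry in the blocks strictly between them, or $-\infty$ if there is none. Call the pair \emph{visible} if $\theta(B,B')<\min(\max B,\max B')$. In a visible pair, the block with the smaller maximum has the other as its nearest block with a larger maximum on that side. So each block is responsible for at most two visible pairs. It finds them, together with their values of $\theta$, in $O(\log(q+1))$ time from the tree.

A prefix maximum $y$ of $B'$ has its answer in $B$ exactly when $\theta(B,B')<y<\max B$. In that case the pair is visible and the answer is a suffix maximum of $B$. One sequential merge of the two monotone lists answers all such queries for the pair, and no answer is written twice.

Building the tree takes $O(q)$ work and $O(\log(q+1))$ span. The rest is a constant number of parallel loops over $O(q/\log(q+1))$ blocks, with $O(\log(q+1))$ sequential time per block.
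\end{proof}

\subsection{Proof for Lemma~\ref{lem:lambda}}
\begin{proof}
We treat each input tree separately. Its runs partition its keys into consecutive groups.

\emph{Deterministic schemes.} For $j\ge1$, let $n_j$ be the number of runs with $r(R)\ge j$, so that $\sum_Rr(R)=\sum_jn_j$. By~\eqref{eq:drop} and~\eqref{eq:size}, both children of a node of rank at least $j$ have weight at least $d_j=2^{j/c-1}$. Give the top $z$ of each run counted by $n_j$ a \emph{window}, consisting of the $\lceil d_j\rceil$ consecutive keys of the tree that start at $z$. These keys exist because the right child of $z$ has weight at least $d_j$. The windows are disjoint: if $z<z'$ are two such tops, then the right subtree of $z$ or the left subtree of $z'$ lies entirely between them.

Call a run \emph{long} if it has at least $d_j$ keys. A window that meets a long run starts at its top or contains its first key. So each long run meets at most two windows. The other windows are covered by runs that are not long. Therefore
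\[
n_j\le\sum_{R:\,|R|\ge d_j}2\;+\sum_{R:\,|R|<d_j}\frac{|R|}{d_j}.
\]
Now sum over $j$. A run $R$ contributes at most $2c(1+\log_2|R|)$ through the first term. Through the second it contributes a geometric series with sum at most $1/(1-2^{-1/c})$. Its total is $O(\log(|R|+1))$.

\emph{Treaps.} Fix a run $R$ of length $\ell$. Let $z$ be its top, and let $I\supseteq R$ be the set of keys in the subtree of $z$. The set $I$ extends at least $j$ keys past a given end of $R$ only if the highest priority among $R$ and those $j$ keys is in $R$. This has probability at most $\ell/(\ell+j)$. Hence $\Pr[\,|I|\ge(1+2^{i+1})\ell\,]\le2^{1-i}$ for every integer $i\ge0$, and so
\[
\mathbb E[\log_2(|I|+1)]\le\log_2\ell+O(1).
\]
Conditioning on $z$ and $I$ constrains only how other priorities compare with that of $z$. The two subtrees of $z$ are therefore still random treaps, each with expected height $O(\log(|I|+1))$. It follows that $\mathbb E[r(R)]=O(\log(\ell+1))$. Summing over the runs completes the proof.
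\end{proof}

\subsection{Proof for Lemma~\ref{lem:shapes}}
\begin{proof}
Let the size be $s$. If $s+1<10$, any tree will do. Otherwise choose the integer $a\ge1$ for which $x=(s+1)/2^a$ lies in $[5,10)$. For each $e\in\{0,1\}$, arrange the keys at positions $\lfloor jx\rfloor+e$, for $0<j<2^a$, in a perfect binary tree. The remaining keys form $2^a$ groups that hang below it. The weights of the groups lie in $[x-1,x+1]$. They are therefore between $4$ and $11$, and any two are within a factor of $3/2$.

For AVL and WB trees, build each group by repeatedly dividing its weight as evenly as possible. A group of weight $w$ then has height $\lceil\log_2w\rceil$, its sibling heights differ by at most one, and each child has at least a third of its parent's weight. The heights of any two groups differ by at most one, and their weights by at most a factor of $3/2$. So the nodes of the perfect tree are balanced as well.

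For RB trees, color the perfect tree black and give every group black height two. This is possible for every weight from $4$ to $16$.

Since $x\ge5$, no position belongs to the perfect tree for both values of $e$. Each position thus lies in a group, and so has height $O(1)$, in at least one of the two trees.
\end{proof}

\end{document}
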